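\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate,hyperref}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{Discrete-to-continuous min-max relations:\\
a short proof of the Jost--Zhang saddle point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jost and Zhang proved a min-max equality for the quotient of the piecewise
bilinear extensions of two set functions $f$ and $g$. We deduce it directly
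from the finite table of values of $f-tg$. The paper contains:
\begin{enumerate}[(1)]
\item A self-contained proof of their saddle point theorem. It consists of
one least squares problem and one telescoping sum, and it uses neither Sion's
theorem nor quasi-convexity nor perfect domain pairs.
\item Proofs on the same lines of the multilinear, constrained and set-pair
versions, and an identification of the min-max value with the value of a
finite ratio game.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1983, Lov\'asz \cite{Lovasz} explained the resemblance between submodular
and convex functions by extending a set function to vectors along their level
sets, a construction that goes back to Choquet \cite{Choquet}. Minimization
over sets thereby becomes minimization over a cone.

Jost and Zhang \cite{JZ} carried this idea over to functions of several sets,
and from minima to saddle points. Their leading result,
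\cite[Theorem 1.1]{JZ}, contains both von Neumann's minimax theorem
\cite{Neumann} and the min-max equality in the Collatz--Wielandt formula. That
theorem and its general forms are our subject; the spectral theory of
\cite{JZ} is not treated here.

Let us first write the \textbf{piecewise bilinear extension} in a convenient
way. Put $\R_+=(0,\infty)$, $\R_{\ge0}=[0,\infty)$ and $c_+=\max\{c,0\}$. For
a finite set $V$, a vector $\vec x\in\R^V_{\ge0}$ and a nonempty $A\subset V$,
the levels $s\ge0$ with $\{i:x_i>s\}=A$ form an interval of length
\[
w_A(\vec x)=\Big(\min_{i\in A}x_i-\max_{i\notin A}x_i\Big)_+,
\qquad \max\varnothing:=0 .
\]
These weights are nonnegative and continuous, and they are not all zero if
$\vec x\ne\vec 0$. At an indicator vector $\vec 1_A$, the set $A$ has weight
$1$ and all other sets have weight $0$. The extension of
$f:\power(V_1)\times\power(V_2)\to\R$ to nonnegative vectors is
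\begin{equation}\label{eq:Q}
f^Q(\vec x,\vec y)=\sum_{A,B}w_A(\vec x)\,w_B(\vec y)\,f(A,B).
\end{equation}
Here and below, $A$ and $B$ run over \emph{nonempty} sets. As in \cite{JZ}
(after Definition 3.1 there), set functions are normalized to vanish when an
argument is empty. Example \ref{ex:empty} shows that this convention is a
necessary part of the statement. A function $\varphi$ is \emph{submodular} if
$\varphi(S\cup T)+\varphi(S\cap T)\le\varphi(S)+\varphi(T)$ for all $S,T$,
\emph{supermodular} if $-\varphi$ is submodular, and \emph{modular} if it is
both.

\medskip
\noindent\textbf{The saddle point theorem}

We call $(u^*,v^*)$ a \emph{saddle point} of a function $R$ if
$R(u^*,v)\le R(u^*,v^*)\le R(u,v^*)$ for all $u,v$ in the given domains. In
the continuous case $u^*$ and $v^*$ may lie on the boundary of these domains,
as indicator vectors usually do.

\begin{theorem}[{\cite[Theorem 1.1]{JZ}}]\label{thm:main}
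Let $\#V_1=n$, $\#V_2=m$, $X=\R^n_{\ge0}\setminus\{\vec0\}$ and $Y=\R^m_+$.
Let $f,g:\power(V_1)\times\power(V_2)\to\R$ with $g\ge0$, and assume one of
the following.
\begin{itemize}
\item[(a)] $g(A,B)>0$ for all nonempty $A,B$, and
\[
\min_A\max_B\frac{f(A,B)}{g(A,B)}=\max_B\min_A\frac{f(A,B)}{g(A,B)}=:\lambda .
\]
\item[(b)] $f$ is submodular in the first argument and supermodular in the
second, $g$ is modular in each argument, and all the numbers $g(\{i\},V_2)$
and $g(V_1,\{j\})$ are positive.
\end{itemize}
Then the two values
\[
\alpha:=\inf_{\vec x\in X}\sup_{\vec y\in Y}
\frac{f^Q(\vec x,\vec y)}{g^Q(\vec x,\vec y)},\qquad
\beta:=\sup_{\vec y\in Y}\inf_{\vec x\in X}
\frac{f^Q(\vec x,\vec y)}{g^Q(\vec x,\vec y)}
\]
are equal. In case (a) they equal $\lambda$, and $f/g$ has a saddle point at
$(A^*,B^*)$ exactly when $f^Q/g^Q$ has one at $(\vec1_{A^*},\vec1_{B^*})$.
\end{theorem}

For a function of more than two sets, the \textbf{piecewise multilinear
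extension} $f^M$ is given by \eqref{eq:Q} with one weight for each argument.

\begin{theorem}[{\cite[Theorem 1.2]{JZ}}]\label{thm:multi}
Let $\#V=n$ and $f,g:\power(V)^k\times\power(V)^l\to\R$. Let $A$ and $B$ run
over $k$-tuples and $l$-tuples of nonempty sets, and suppose that
$g(A,B)>0$.\footnote{Positivity is implicit in \cite[Theorem 1.2]{JZ} and
explicit in \cite[Theorem 3.4]{JZ}. If $g$ takes both signs, then $g^M$ has a
zero in the open orthant and the quotient is undefined. If $g<0$, pass to
$(-f,-g)$. We have also renamed the two groups of variables, so that the first
one minimizes.} If $\min_A\max_B f/g=\max_B\min_A f/g=\lambda$, then
\[
\inf_{\vec x\in\R_+^{kn}}\sup_{\vec y\in\R_+^{ln}}
\frac{f^M(\vec x,\vec y)}{g^M(\vec x,\vec y)}
=\sup_{\vec y\in\R_+^{ln}}\inf_{\vec x\in\R_+^{kn}}
\frac{f^M(\vec x,\vec y)}{g^M(\vec x,\vec y)}=\lambda,
\]
and saddle points correspond as in Theorem \ref{thm:main}(a).
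\end{theorem}

\noindent\textbf{Connections with the original proof}

In \cite{JZ}, case (a) is derived from an optimization identity for perfect
domain pairs. Case (b) is the deeper one. There, Lov\'asz's theorem makes
$f^Q$ convex-concave, $g^Q$ is shown to be bilinear, the quotient is shown to
be quasi-convex-concave, and Sion's theorem \cite{Sion} is applied. The last
step carries the main difficulty. Sion obtained his theorem from the
Knaster--Kuratowski--Mazurkiewicz theorem, and Komiya \cite{Komiya} later gave
an elementary proof.

We reverse the order: duality is applied to a finite matrix first, and the
extension comes afterwards. For $h=f-tg$, a least squares problem produces
nonnegative weights $p$ or $q$ as in the left column below, and the rest is
summation.
\[
\begin{CD}
\sum_A p_Ah(A,B)\le0\ \ \forall B
@>{\vec x=\sum p_A\vec1_A}>> h^Q(\vec x,\vec1_B)\le0\ \ \forall B
@>>> \alpha\le t\\
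\sum_B q_Bh(A,B)>0\ \ \forall A
@>{\vec y=\sum q_B\vec1_B}>> h^Q(\vec1_A,\vec y)>0\ \ \forall A
@>>> \beta\ge t
\end{CD}
\]
No min-max theorem for nonlinear functions is quoted or reproved on the way.
The two arrows on the right also give case (a).

\medskip
\noindent\textbf{Connections with matrix games and submodular analysis}

Both of our tools are classical, and the contribution of this paper is the
reduction to them. Lemma \ref{lem:ls} is a form of Ville's theorem of the
alternative \cite{Ville}. Something of this strength is unavoidable, since
case (b) contains von Neumann's theorem. The sum of squared positive parts in
its proof comes from Brown and von Neumann \cite{BvN} and Nikaid\^o
\cite{Nikaido}; see Calder \cite{Calder} for a recent treatment of
convex-concave functions by that method. Lemma \ref{lem:greedy} is Edmonds'
greedy inequality \cite{Edmonds}, which also underlies Lov\'asz's theorem.
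Passing from $f/g$ to $f-tg$ is standard in fractional programming
\cite{Dinkelbach}. Quotients of bilinear forms were treated by Loomis
\cite{Loomis}; see also \cite{Stengel}.

Among recent works, Ben-David and Blais \cite{BB} derive a min-max theorem for
quotients of saddle functions from Sion's theorem. Farzin et al.\
\cite{Farzin} and Li et al.\ \cite{Li} study submodular-concave payoffs,
without a denominator, through the convexity of the Lov\'asz extension.

Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}.
Section \ref{sec:general} treats Theorem \ref{thm:multi} and the more general
statements \cite[Theorem 3.4 and Proposition 3.8]{JZ}. Section \ref{sec:app}
gives a consequence of the proof and two examples.

\section{Min-max theory for piecewise bilinear extensions}\label{sec:proof}

Inequalities and positive parts of vectors are understood coordinatewise.

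\begin{lemma}\label{lem:ls}
Let $K\subset\R^N$ be nonempty, compact and convex. Then either $K$ contains a
vector $\vec z\le\vec0$, or there is $\vec q\ge\vec0$ with
$\langle\vec q,\vec z\rangle>0$ for all $\vec z\in K$.
\end{lemma}

\begin{proof}
Let $\vec z^*$ minimize the $C^1$ function $\|\vec z_+\|_2^2$ on $K$, and put
$\vec q=\vec z^*_+$. The gradient at $\vec z^*$ is $2\vec q$, so
$\langle\vec q,\vec z\rangle\ge\langle\vec q,\vec z^*\rangle=\|\vec q\|_2^2$
for all $\vec z\in K$. This is the second alternative unless $\vec q=\vec0$,
in which case $\vec z^*\le\vec0$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\varphi:\power(V)\to\R$ be submodular with $\varphi(\varnothing)=0$. If
$\vec x=\sum_Ap_A\vec1_A$ with all $p_A\ge0$, then
$\sum_Aw_A(\vec x)\varphi(A)\le\sum_Ap_A\varphi(A)$.
\end{lemma}

\begin{proof}
Number $V$ so that $x_1\ge\dots\ge x_n\ge x_{n+1}:=0$. Write
$[i]=\{1,\dots,i\}$ and $d_i=\varphi([i])-\varphi([i-1])$. For $i\in A$,
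submodularity applied to $A\cap[i]$ and $[i-1]$ gives
$d_i\le\varphi(A\cap[i])-\varphi(A\cap[i-1])$. These inequalities telescope to
$\sum_{i\in A}d_i\le\varphi(A)$. Hence
\[
\sum_Aw_A(\vec x)\varphi(A)=\sum_i(x_i-x_{i+1})\varphi([i])=\sum_ix_id_i
=\sum_Ap_A\sum_{i\in A}d_i\le\sum_Ap_A\varphi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $g(A,V_2)>0$ for all $A$; in case (b) this is because
$g(A,V_2)=\sum_{i\in A}g(\{i\},V_2)$. Since $w_{V_2}(\vec y)=\min_jy_j>0$ on
$Y$, formula \eqref{eq:Q} gives $g^Q>0$ on $X\times Y$. Trivially
$\beta\le\alpha$. For $t\in\R$ and $h=f-tg$, we have $h^Q=f^Q-tg^Q$ and
\begin{equation}\label{eq:avg}
h^Q(\vec x,\vec y)=\sum_Bw_B(\vec y)\,h^Q(\vec x,\vec1_B)
=\sum_Aw_A(\vec x)\,h^Q(\vec1_A,\vec y).
\end{equation}
As the weights are nonnegative, we obtain:
\begin{enumerate}[(I)]
\item If some $\vec x\in X$ has $h^Q(\vec x,\vec1_B)\le0$ for all $B$, then
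$\alpha\le t$.
\item If some $\vec y\ge\vec0$ has $h^Q(\vec1_A,\vec y)>0$ for all $A$, then
$\beta\ge t$.
\end{enumerate}
For (II), first replace $\vec y$ by $\vec y+\varepsilon\vec1\in Y$. The
finitely many strict inequalities persist for small $\varepsilon>0$.

\smallskip
\emph{Case (b).} For every $t$, the function $h$ is submodular in $A$ and
supermodular in $B$. Apply Lemma \ref{lem:ls} to the convex hull of the rows
of the matrix $(h(A,B))_{A,B}$. In the first alternative, there is a
probability vector $(p_A)$ with $\sum_Ap_Ah(A,B)\le0$ for all $B$. Then
$\vec x=\sum_Ap_A\vec1_A$ lies in $X$, and Lemma \ref{lem:greedy} for
$h(\cdot,B)$ gives
\[
h^Q(\vec x,\vec1_B)\le\sum_Ap_Ah(A,B)\le0\qquad\text{for all }B.
\]
In the second, there are $q_B\ge0$ with $\sum_Bq_Bh(A,B)>0$ for all $A$. With
$\vec y=\sum_Bq_B\vec1_B$, Lemma \ref{lem:greedy} for $-h(A,\cdot)$ gives
\[
h^Q(\vec1_A,\vec y)\ge\sum_Bq_Bh(A,B)>0\qquad\text{for all }A.
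\]
By (I) and (II), no real $t$ satisfies $\beta<t<\alpha$. Thus $\alpha=\beta$.

\smallskip
\emph{Case (a).} Let $A_0$ attain the outer minimum and $B_0$ the outer
maximum in the definition of $\lambda$. Then (I) applies to $\vec1_{A_0}$ with
$t=\lambda$, and (II) applies to $\vec1_{B_0}$ with any $t<\lambda$. Thus
$\alpha=\beta=\lambda$.

Finally, given $(A^*,B^*)$, take $t=f(A^*,B^*)/g(A^*,B^*)$. Since $g^Q$ is now
positive at all pairs of nonzero nonnegative vectors, the two saddle point
conditions read
\begin{align}
h(A^*,B)&\le0\le h(A,B^*)&&\text{for all }A,B,\label{eq:s1}\\
h^Q(\vec1_{A^*},\vec y)&\le0\le h^Q(\vec x,\vec1_{B^*})
&&\text{for all }\vec x\in X,\ \vec y\in Y.\label{eq:s2}
\end{align}
The first implies the second by \eqref{eq:avg}. For the converse, take
$\vec x=\vec1_A$ and let $\vec y\to\vec1_B$.
\end{proof}

\section{Piecewise multilinear and set-pair extensions}\label{sec:general}

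We identify a pair $(A_+,A_-)$ of disjoint sets with the sign vector
$a=\vec1_{A_+}-\vec1_{A_-}\in\{-1,0,1\}^n$, and a set with its indicator
vector. The \emph{level vector} of $\vec x\in\R^n$ at $s\ge0$ is
$\vec1_{\{i:x_i>s\}}-\vec1_{\{i:x_i<-s\}}$. It equals a given $a\ne0$ on an
interval of length
\[
w_a(\vec x)=\Big(\min_{a_i\ne0}a_ix_i-\max_{a_i=0}|x_i|\Big)_+,
\]
and $\vec x=\sum_{a\ne0}w_a(\vec x)\,a$. For a tuple $A=(a^1,\dots,a^k)$ of
nonzero sign vectors and $\vec x=(\vec x^1,\dots,\vec x^k)$, put
$w_A(\vec x)=\prod_jw_{a^j}(\vec x^j)$. The blocks may have different lengths.
We write $\vec1_A$ for $A$ regarded as a tuple of real vectors. The formula
\begin{equation}\label{eq:M}
f^M(\vec x,\vec y)=\sum_{A,B}w_A(\vec x)\,w_B(\vec y)\,f(A,B)
\end{equation}
gives the multiple integral extension of \cite{JZ}. On nonnegative vectors it
gives the piecewise multilinear extension.

\subsection{Saddle point problems with constraints}

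\begin{defn}[admissible pair]
Let $\A$ be a nonempty family of tuples of nonzero sign vectors, and let $\D$
be a set of tuples of nonzero vectors. The pair $(\A,\D)$ is \emph{admissible}
if
\begin{enumerate}[(i)]
\item $A\in\A$ whenever $w_A(\vec x)>0$ for some $\vec x\in\D$;
\item $\vec1_A$ lies in the closure of $\D$ for every $A\in\A$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:perfect}
The perfect domain pairs of \cite{JZ} are admissible. For such a pair, $\A$
consists of all tuples of nonzero level vectors of points of $\D$, and $\D$
consists of all points whose tuples of nonzero level vectors lie in $\A$. (We
omit points with a zero block, where no quotient is defined.) So (i) holds.
For the multiple integral extension, $\vec1_A\in\D$ for all $A\in\A$. For the
piecewise multilinear extension, only positive points are allowed. If $A$ is a
tuple of level sets of such a point, then so is each tuple obtained by
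replacing some entries with the whole ground set. These are exactly the level
tuples of $\vec1_A+\varepsilon\vec1$, which therefore lies in $\D$ for all
$\varepsilon>0$.
\end{remark}

By this remark, the next theorem includes \cite[Theorem 3.4]{JZ}.

\begin{theorem}\label{thm:adm}
Let $(\A,\D)$ and $(\B,\D')$ be admissible, $f:\A\times\B\to\R$ and
$g:\A\times\B\to\R_+$. Then
\[
\max_{B\in\B}\min_{A\in\A}\frac fg
\le\sup_{\vec y\in\D'}\inf_{\vec x\in\D}\frac{f^M}{g^M}
\le\inf_{\vec x\in\D}\sup_{\vec y\in\D'}\frac{f^M}{g^M}
\le\min_{A\in\A}\max_{B\in\B}\frac fg .
\]
Furthermore, $f/g$ has a saddle point at $(A^*,B^*)\in\A\times\B$ exactly when
$f^M/g^M$ has one at $(\vec1_{A^*},\vec1_{B^*})$.
\end{theorem}

\begin{proof}
By (i), the sum \eqref{eq:M} runs over $\A\times\B$, so $g^M>0$ at all points
concerned, and \eqref{eq:avg} holds for $h^M$, where $h=f-tg$. If
$t>\min_A\max_Bf/g$, then some $A_0$ has $h(A_0,B)<0$ for all $B\in\B$. By
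(ii) and continuity, some $\vec x\in\D$ has $h^M(\vec x,\vec1_B)<0$ for all
$B\in\B$. Then $h^M(\vec x,\cdot)\le0$ on $\D'$ by \eqref{eq:avg}. This proves
the last inequality. The first is symmetric and the middle one is trivial.

The saddle point conditions are again \eqref{eq:s1} and \eqref{eq:s2}, with
$h^M,\D,\D'$ in place of $h^Q,X,Y$. One implication follows from
\eqref{eq:avg}, and the other from (ii) and continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The family of all tuples of nonempty sets and the open orthant form an
admissible pair. Apply Theorem \ref{thm:adm}.
\end{proof}

\subsection{Submodular families and convex domains}

For sign vectors, put $a\vee b=\operatorname{sign}(a+b)$ and
$a\wedge b=a+b-(a\vee b)$. On sets these are union and intersection.
Submodularity is defined with these two operations; for set-pairs it is
usually called bisubmodularity. In this subsection, $\A$ and $\B$ are families
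of sign vectors that contain $0$ and are closed under $\vee$ and $\wedge$. Let
$\D_\A$ be the set of vectors all of whose level vectors lie in $\A$. As
before, functions vanish when an argument is $0$.

Lemma \ref{lem:greedy} has the following known generalization (compare
\cite{Qi} and \cite[Lemma 6.2]{Zhang}). We include the standard uncrossing
argument.

\begin{lemma}\label{lem:uncross}
Let $\varphi:\A\to\R$ be submodular, and let $\vec x=\sum_{a\in\A}p_aa$ with
all $p_a\ge0$. Then $\vec x\in\D_\A$ and
$\sum_{a\ne0}w_a(\vec x)\varphi(a)\le\sum_ap_a\varphi(a)$.
\end{lemma}

\begin{proof}
Let $|a|$ count the nonzero entries of $a$. The weights $r_a\ge0$ on $\A$ with
$\sum r_a=\sum p_a$, $\sum r_aa=\vec x$ and
$\sum r_a\varphi(a)\le\sum p_a\varphi(a)$ form a nonempty compact set. Choose
$r$ in it minimizing $\sum r_a\sqrt{|a|}$.

Suppose $r_a,r_b>0$ and $a\wedge b\notin\{a,b\}$. Moving a small equal weight
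from $a$ and $b$ to $a\vee b$ and $a\wedge b$ preserves the constraints. Since
$|a\wedge b|<\min\{|a|,|b|\}$ and $|a\wedge b|+|a\vee b|\le|a|+|b|$, it lowers
the objective by strict concavity, a contradiction. So the support of $r$ is a
chain. Its nonzero members are then the nonzero level vectors of $\vec x$, and
$r_a=w_a(\vec x)$ for $a\ne0$.
\end{proof}

\begin{pro}[{\cite[Proposition 3.8]{JZ}}]\label{pro:convex}
Let $f,g:\A\times\B\to\R$, with $f$ submodular in the first argument and
supermodular in the second. Let $C\subset\D_\A$ and $C'\subset\D_\B$ be
nonempty and convex, with $C$ compact, and let $g^M$ be bilinear and
positive\footnote{The statement in \cite{JZ} asks only that the denominator
have no zeros, while the proof there takes it to be positive. Example
\ref{ex:sign} shows that the sign matters.} on $C\times C'$. Then
\[
\min_{\vec x\in C}\sup_{\vec y\in C'}
\frac{f^M(\vec x,\vec y)}{g^M(\vec x,\vec y)}
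=\sup_{\vec y\in C'}\min_{\vec x\in C}
\frac{f^M(\vec x,\vec y)}{g^M(\vec x,\vec y)} .
\]
By homogeneity, the same holds on the cones over $C$ and $C'$.
\end{pro}

\begin{proof}
The minima exist by lower semicontinuity, and `$\ge$' is trivial. Let $t$ be
smaller than the left side, and put $h=f-tg$. Lemma \ref{lem:uncross}, with
$\varphi=\sum_{b\ne0}w_b(\vec y)f(\cdot,b)$ and
$p=\theta w(\vec x)+(1-\theta)w(\vec x')$ for $0\le\theta\le1$, shows that
$f^M$ is convex in $\vec x$. Likewise it is concave in $\vec y$. Hence $h^M$
is convex-concave on $C\times C'$.

By compactness, there are $\vec y_1,\dots,\vec y_N\in C'$ such that
$\vec z(\vec x):=(h^M(\vec x,\vec y_j))_j$ has a positive entry for every
$\vec x\in C$. By convexity, each point of the compact set
$K=\operatorname{conv}\vec z(C)$ dominates some $\vec z(\vec x)$, so it also
has a positive entry. The second alternative of Lemma \ref{lem:ls} therefore
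holds, and we may assume $\sum_jq_j=1$. For $\vec y=\sum_jq_j\vec y_j$,
concavity gives $h^M(\vec x,\vec y)\ge\langle\vec q,\vec z(\vec x)\rangle>0$
on $C$. So the right side is at least $t$.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Finite ratio games}

The proof in Section \ref{sec:proof} never uses the hypothesis
$g(V_1,\{j\})>0$. It also allows some denominators that are not modular, and
it identifies the value. Consider the game with payoff
\[
R(p,q)=\frac{\sum_{A,B}p_Aq_Bf(A,B)}{\sum_{A,B}p_Aq_Bg(A,B)},
\]
where $p\ge0$, $p\ne0$ and all $q_B>0$. The following corollary parallels
\cite[Lemma A.2]{Li}.

\begin{cor}
Let $f$ be submodular in the first argument and supermodular in the second.
Let $g\ge0$, with $g(A,V_2)>0$ for all nonempty $A$. Suppose that either $g$
is modular in each argument, or $f\ge0$ and $g$ is supermodular in the first
argument and submodular in the second. Then
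\[
\alpha=\beta=\inf_p\sup_qR(p,q)=\sup_q\inf_pR(p,q).
\]
\end{cor}

\begin{proof}
Call the last two values $\alpha'$ and $\beta'$, so that $\beta'\le\alpha'$.
If the four values are not all equal, choose $t$ with
$\min\{\beta,\beta'\}<t<\max\{\alpha,\alpha'\}$. Under the second hypothesis
$t>0$, so in either case $f-tg$ is submodular in $A$ and supermodular in $B$.
Argue as in case (b) of Theorem \ref{thm:main}. The first alternative gives
$\alpha,\alpha'\le t$. The second, after a small increase of all $q_B$, gives
$\beta,\beta'\ge t$. Both contradict the choice of $t$.
\end{proof}

\subsection{The two normalizations}

In both examples $V_1=V_2=\{1,2\}$.

\begin{example}\label{ex:empty}
Theorem \ref{thm:main}(b) fails without the convention on empty sets. Let
$g(A,B)=\#A\cdot\#B$. For nonempty $A,B$, let $f(A,B)$ be $1$ if $A=B$ and $0$
otherwise, and put $f(\varnothing,B)=-1$, $f(A,\varnothing)=1$ and
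$f(\varnothing,\varnothing)=0$. The inequalities in (b) need checking only for
the pair $\{1\},\{2\}$, and they hold.

For each $\vec y$, some singleton $A$ has $w_A(\vec y)=0$, and hence
$f^Q(\vec1_A,\vec y)=0$. So $\beta=0$. On the other hand, with $u=|x_1-x_2|$
and $v=\min\{x_1,x_2\}$, the quotient tends to $(u^2+v^2)/(u+2v)^2\ge1/5$ as
$\vec y\to\vec x$. So $\alpha\ge1/5$.
\end{example}

\begin{example}\label{ex:sign}
Proposition \ref{pro:convex} fails for negative denominators. Let
$g(A,B)=-\#A\cdot\#B$, let $\sigma(A)=(\vec1_A)_1-(\vec1_A)_2$, and put
\[
f(A,B)=|\sigma(A)|\,\#B-\#A\,|\sigma(B)|+\sigma(A)\sigma(B).
\]
Then $f$ is submodular in $A$ and supermodular in $B$. On probability vectors
the quotient is $|v|-|u|-uv$, where $u=x_1-x_2$ and $v=y_1-y_2$ range over
$[-1,1]$. Here $\min_u\max_v=1$, while $\max_v\min_u=-1$.
\end{example}

\end{document}
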